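\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Pro}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Rescaling of subgraphs and canonical integrals]
{Rescaling of Subgraphs and the Finiteness\\ of Canonical Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brown's theorem that the canonical integrals of a graph are
finite. It includes the stronger statement that canonical forms of every degree have no
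poles along the exceptional divisors attached to subgraphs, and restrict to them by the
coproduct. The idea is to multiply the edge lengths of a subgraph by a constant instead of
a coordinate. Invariance allows the constant to be divided out of the Laplacian, which then
has an invertible, block triangular limit. No poles need to be cancelled, and the proof of
convergence uses no blow-ups. We also recover Stokes' formula and the bound on the
denominators of canonical forms.
\end{abstract}

\maketitle

\section{Canonical integrals of graphs}

Our subject is the family of integrals which Brown attached to graphs in \cite{Br21}. We
begin with their definition and with what is known about their convergence.

\subsection{Definitions}
Let $G$ be a finite graph with edge set $E_G$, $e_G$ edges and $h_G$ loops. Tadpoles and
multiple edges are allowed. A \emph{subgraph} $\gamma\subset G$ will always be given by a
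non-empty proper subset of $E_G$, and need not be connected. It is \emph{core} if it has no
bridge. The quotient $G/\gamma$ is obtained by shrinking each component of $\gamma$ to a
vertex.

Orient the edges and choose a basis $c_1,\dots,c_{h_G}$ of $H_1(G;\Z)\subset\Z^{E_G}$. The
\emph{Laplacian} and the \emph{graph polynomial} are
\[
 \Lambda_G=\Big(\sum_{e\in E_G}x_e\,c_i(e)\,c_j(e)\Big)_{i,j},
 \qquad \Psi_G=\det\Lambda_G .
\]
The Laplacian is positive definite when all $x_e>0$, so $\Psi_G\neq0$. For connected $G$,
Kirchhoff's matrix tree theorem expresses $\Psi_G$ as a sum over spanning trees:
\begin{equation}\label{Kirchhoff}
 \Psi_G=\sum_{T}\ \prod_{e\notin T}x_e .
\end{equation}
Let $\Pro^{E_G}$ be the projective space with coordinates $x_e$, and let
$\sigma_G\subset\Pro^{E_G}(\R)$ be the open simplex on which all $x_e>0$. We fix an
orientation of $\sigma_G$.

For an invertible matrix $X$ of functions, put $\beta^m_X=\tr\big((X^{-1}\dd X)^m\big)$.
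The algebra $\Omega_{\can}$ of \emph{canonical forms} is the exterior algebra over $\Q$ on
symbols $\omega^{4k+1}$ of degree $4k+1$, for $k\geq1$. A graph defines an algebra
homomorphism $\omega\mapsto\omega_G$ by
\[
 \omega^{4k+1}_G=\beta^{4k+1}_{\Lambda_G}.
\]
We check in Section~\ref{sect:traces} that $\omega_G$ is a well-defined closed form on the
complement of $\Psi_G=0$ in $\Pro^{E_G}$. If $\deg\omega=e_G-1$, the \emph{canonical
integral} is
\[
 I_G(\omega)=\int_{\sigma_G}\omega_G .
\]
Finally, let $\Delta\omega=\sum\omega'\otimes\omega''$ be the coproduct for which the
generators are primitive. For a subgraph $\gamma\subset G$ we write
\[
 (\Delta\omega)_{\gamma,G/\gamma}=\sum\omega'_\gamma\wedge\omega''_{G/\gamma}.
\]
Thus $\omega\mapsto(\Delta\omega)_{\gamma,G/\gamma}$ is the algebra homomorphism which
sends $\omega^{4k+1}$ to $\omega^{4k+1}_\gamma+\omega^{4k+1}_{G/\gamma}$.

\subsection{Known results}\label{sect:known}
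The polynomial $\Psi_G$ vanishes on every face of the closed simplex where a cycle of $G$
has length zero. Nevertheless, Brown proved that $I_G(\omega)$ is always finite. The
resulting graph cocycles have recently been used to embed the motivic Lie algebra in the
cohomology of general linear groups \cite{BPP}.

The proof in \cite[Section~7]{Br21} has two parts.
\begin{enumerate}
\item Near an exceptional divisor $z=0$ of an iterated blow-up of $\Pro^{E_G}$, the
Laplacian is factored as $\Lambda U$ with $\Lambda$ block diagonal. The form is expanded
into words in $\dd U\,U^{-1}$ and $\Lambda^{-1}\dd\Lambda$. The latter has a pole at $z=0$,
and one shows that the mixed words contribute neither a pole nor a boundary value.
\item The geometry of the blow-up \cite{BEK,Br17} shows that the strict transform of
$\Psi_G=0$ avoids the closure of $\sigma_G$. The integral is therefore that of a smooth form
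over a compact set.
\end{enumerate}

\section{Overview of contents}

\subsection{Statements}
Let $G$ be connected. We shall reprove the following three theorems, which are
Theorems~2.2, 7.4 and~2.1 of \cite{Br21}.

\begin{thm}\label{thm:finite}
For every $\omega\in\Omega_{\can}$ of degree $e_G-1$, the integral $I_G(\omega)$ converges
absolutely.
\end{thm}

For the second statement, let $L_\gamma\subset\Pro^{E_G}$ be the linear space where $x_e=0$
for all $e\in\gamma$. Let $P^G\to\Pro^{E_G}$ be the smooth variety obtained by blowing up
the (strict transforms of the) $L_\gamma$, for $\gamma$ core, in increasing order of
dimension \cite{BEK,Br17}. The preimage $D$ of the coordinate hyperplanes has one component
$D_\gamma\cong P^\gamma\times P^{G/\gamma}$ for each $\gamma$ which is core or a single
edge. Here $P^\gamma$ is built from $\Pro^{E_\gamma}$ by the same recipe, whether or not
$\gamma$ is connected. Let $Y_G$ be the strict transform of $\Psi_G=0$, and let
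$\widetilde\omega_G$ be the pull-back of $\omega_G$ to $P^G$.

\begin{thm}\label{thm:boundary}
For every $\omega\in\Omega_{\can}$, of any degree, the form $\widetilde\omega_G$ is regular
on $P^G\setminus Y_G$, and
\[
 \widetilde\omega_G\big|_{D_\gamma}
 =\sum\widetilde\omega'_\gamma\wedge\widetilde\omega''_{G/\gamma}.
\]
For a single edge $e$ this reads $\widetilde\omega_G|_{D_e}=\widetilde\omega_{G/e}$.
\end{thm}

The third statement exhibits $I_G(\omega)$ as a generalised Feynman integral with a small
denominator. It is not needed for the other two.

\begin{thm}\label{thm:denominator}
The form $\Psi_G^{k+1}\omega^{4k+1}_G$ is a polynomial over $\Q$ in the $x_e$ and $\dd x_e$.
\end{thm}

\subsection{Method}
The form $\beta^m_X$ does not change when a row of $X$ is divided by a constant. It does
change when a row is divided by a coordinate $z$, and this is the source of the work in
step~(1) above. We therefore shrink $\gamma$ by a constant factor $s$. The limit of
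$\omega_G$ as $s\to0$ can then be read off from a single matrix identity,
equation~\eqref{key}. Since the rescaling acts by $z\mapsto sz$, this limit determines the
polar part and the constant term of $\omega_G$ along $z=0$. In place of step~(2), we cut
$\sigma_G$ into cubes by ordering the edge lengths.

Theorems~\ref{thm:finite} and~\ref{thm:boundary} are proved in Sections~\ref{sect:traces},
\ref{sect:boundary} and~\ref{sect:convergence}. The only result quoted in the proof of
Theorem~\ref{thm:finite} is \eqref{Kirchhoff}. Stokes' formula is deduced in
Section~\ref{sect:Stokes}, and Theorem~\ref{thm:denominator} is proved in
Section~\ref{sect:denominator}.

\subsection{Related work}
The closest argument is Brown's own. From it we take the block form \eqref{block} of the
Laplacian, and the parity argument of Section~\ref{sect:denominator}. The identities in
Section~\ref{sect:traces} are classical; compare \cite[Section~4.1]{Br21}. The cubes are
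Hepp's sectors \cite{Hepp}. The factorisation of $\Psi_G$ on a sector by means of Kruskal's
tree \cite{Kruskal} is standard in the theory of Feynman integrals; see \cite{Panzer}. Our
contribution is the argument of Section~\ref{sect:boundary}, which we have not seen
elsewhere.

Brown has extended his theorem to graphs with kinematics \cite{Br24} and to perfect cones
\cite{Br25}, again by studying the forms at the boundary of a blow-up. The Pfaffian variant
in \cite{BHP} quotes \cite{Br21} for the canonical factor. Portner \cite{Portner} identified
the integrals $I_G(\omega^{4k+1})$ with those of Rossi and Willwacher. Rojas \cite{Rojas}
expressed them through Goncharov's Grassmannian polylogarithm, and so obtained another proof
that they are finite. These two formulae compute the integral of a single generator. The
argument below gives no values, but it applies to all products of generators and to forms of
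all degrees.

\section{Invariant traces}\label{sect:traces}

\begin{lem}\label{lem:traces}
Let $X$ be an invertible matrix of functions and let $m\geq3$ be odd. Then
\begin{enumerate}
\item[$(i)$] $\beta^m_{AXB}=\beta^m_X$ if $A$ and $B$ are invertible and $\dd A=\dd B=0$;
\item[$(ii)$] $\beta^m_X=\beta^m_{X_1}+\beta^m_{X_2}$ if $X$ is block triangular with
diagonal blocks $X_1$, $X_2$;
\item[$(iii)$] $\beta^m_{\lambda X}=\beta^m_X$ for every invertible function $\lambda$;
\item[$(iv)$] $\dd\beta^m_X=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mu=X^{-1}\dd X$. In $(i)$, $\mu$ is replaced by $B^{-1}\mu B$. In $(ii)$, $\mu$ is
block triangular with diagonal blocks $X_i^{-1}\dd X_i$. Next, $\tr\mu^{2r}=0$ for $r\geq1$,
because moving one factor from the front to the back changes the sign. In $(iii)$, $\mu$ is
replaced by $\mu+\theta$, where $\theta=\dd\lambda/\lambda$ is a scalar $1$-form. Since
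$(\mu+\theta)^2=\mu^2$, we have $(\mu+\theta)^m=\mu^m+\theta\mu^{m-1}$, and the last term
has trace zero. Finally, $\dd\mu=-\mu^2$ gives $\dd(\mu^m)=-\mu^{m+1}$, which has trace
zero.
\end{proof}

By $(i)$, the form $\omega_G$ is independent of the basis of $H_1(G;\Z)$, and is therefore
preserved by isomorphisms of graphs. By $(iii)$, it can be written in terms of the ratios
$x_e/x_f$ and their differentials, so it is a form on $\Pro^{E_G}$. By $(iv)$, it is closed.
Its denominator is a power of $\Psi_G$, by Cramer's rule.

\section{Canonical forms at infinity}\label{sect:boundary}

\subsection{Rescaling a subgraph}
Fix any subgraph $\gamma\subset G$. Let $s$ be an indeterminate which is treated as a
constant: $\dd s=0$. Let $\rho_s$ be the map which multiplies $x_e$ by $s$ for $e\in\gamma$
and fixes the other variables.

\begin{lem}\label{lem:limit}
For all $\omega\in\Omega_{\can}$, the coefficients of $\rho_s^*\omega_G$ have no pole along
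$s=0$, and
\[
 \big(\rho_s^*\omega_G\big)\big|_{s=0}=(\Delta\omega)_{\gamma,G/\gamma}.
\]
\end{lem}

\begin{proof}
Both sides are multiplicative, so we may assume that $\omega=\omega^m$ is a generator.
Forgetting the edges of $\gamma$ defines a map $H_1(G;\Z)\to H_1(G/\gamma;\Z)$ with kernel
$H_1(\gamma;\Z)$. It is onto, since a cycle of $G/\gamma$ can be closed up by paths in
$\gamma$. Take a basis of $H_1(\gamma;\Z)$, followed by lifts of a basis of
$H_1(G/\gamma;\Z)$. Then
\begin{equation}\label{block}
 \Lambda_G=\begin{pmatrix}\Lambda_\gamma&B\\ B^T&C+\Lambda_{G/\gamma}\end{pmatrix},
\end{equation}
where the entries of $\Lambda_\gamma$, $B$ and $C$ are linear forms in the variables of
$\gamma$, and $\Lambda_{G/\gamma}$ involves only the other variables. Hence
\begin{equation}\label{key}
 \rho_s^*\Lambda_G=\begin{pmatrix}sI&0\\0&I\end{pmatrix}M_s,
 \qquad\text{where}\quad
 M_s=\begin{pmatrix}\Lambda_\gamma&B\\ sB^T&sC+\Lambda_{G/\gamma}\end{pmatrix}.
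\end{equation}
The first factor is constant, so $\rho_s^*\omega^m_G=\beta^m_{M_s}$ by
Lemma~\ref{lem:traces}$(i)$. The matrix $M_s$ is polynomial in $s$, and $M_0$ is block
triangular with determinant $\Psi_\gamma\Psi_{G/\gamma}\neq0$. We may therefore set $s=0$,
and Lemma~\ref{lem:traces}$(ii)$ gives $\beta^m_{M_0}=\omega^m_\gamma+\omega^m_{G/\gamma}$.
\end{proof}

\subsection{Absence of poles}
Consider a system of coordinates $(z,y)=(z,y_1,\dots,y_{e_G-2})$ on the torus
$\prod_e x_e\neq0$ in $\Pro^{E_G}$. Call it \emph{adapted} to $\gamma$ if $z=x_a/x_b$ with
$a\in\gamma$ and $b\notin\gamma$, and if each $y_i$ is a ratio $x_e/x_f$ with $e,f$ both in
$\gamma$ or both outside $\gamma$. In such coordinates,
\[
 \rho_s(z,y)=(sz,y).
\]
Every ratio of two variables of $\gamma$, or of two variables of $G/\gamma$, is fixed by
$\rho_s$ and is thus a function of $y$. By Lemma~\ref{lem:traces}$(iii)$, the form
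$(\Delta\omega)_{\gamma,G/\gamma}$ therefore involves only $y$ and $\dd y$.

\begin{prop}\label{prop:nopole}
In coordinates adapted to $\gamma$, the form $\omega_G$ has no pole along $z=0$. Its
restriction to $z=0$ is $(\Delta\omega)_{\gamma,G/\gamma}$.
\end{prop}

\begin{proof}
Expand in a Laurent series
\[
 \omega_G=\sum_j z^j\Big(\alpha_j+\frac{\dd z}{z}\wedge\eta_j\Big),
\]
where $\alpha_j$ and $\eta_j$ are rational forms in $y$. Applying $\rho_s^*$ multiplies the
$j$th term by $s^j$. By Lemma~\ref{lem:limit}, the terms with $j<0$ vanish, and the term
with $j=0$ equals $(\Delta\omega)_{\gamma,G/\gamma}$. The latter does not involve $\dd z$,
so $\eta_0=0$. The terms with $j>0$ have no pole along $z=0$ and restrict to zero there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Near the generic point of $D_\gamma$, the variety $P^G$ is the blow-up of $\Pro^{E_G}$ along
$L_\gamma$ alone. Indeed, the earlier centres do not contain $L_\gamma$, and the later
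blow-ups are isomorphisms away from codimension two. (If $\gamma$ is a single edge, then
$L_\gamma$ is a hyperplane and blowing it up changes nothing.) For $a\in\gamma$ and
$b\notin\gamma$, this blow-up has the standard chart
\[
 z=\frac{x_a}{x_b},\qquad
 \frac{x_e}{x_a}\quad(e\in\gamma,\ e\neq a),\qquad
 \frac{x_e}{x_b}\quad(e\notin\gamma,\ e\neq b).
\]
Here $D_\gamma$ is given by $z=0$, and the other two groups of coordinates are the affine
coordinates on its two factors. The chart is adapted to $\gamma$. By
Proposition~\ref{prop:nopole}, the form $\widetilde\omega_G$ has no pole along $D_\gamma$
and restricts to it as stated. If $\gamma=e$, then $P^e$ is a point and only the term
$1\otimes\omega$ of the coproduct survives.

The polar locus of a rational form on a smooth variety is a divisor. That of
$\widetilde\omega_G$ lies in $D\cup Y_G$ and contains no component of $D$, so it lies in
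$Y_G$.
\end{proof}

\section{Convergence and Stokes' formula}

\subsection{Integration over sectors}\label{sect:convergence}
Let $G$ be connected, with $n$ edges. Each numbering of the edges defines a \emph{sector}
$x_1\leq\dots\leq x_n$ of $\sigma_G$. The $n!$ sectors cover $\sigma_G$ and overlap in sets
of measure zero. On a sector, set $x_n=1$ and
\[
 z_j=x_j/x_{j+1},\qquad\text{so that}\quad x_j=z_jz_{j+1}\cdots z_{n-1}
 \qquad(1\leq j<n).
\]
The sector becomes the cube $(0,1]^{n-1}$. For every $j$, these coordinates are adapted to
the subgraph $\gamma_j=\{1,\dots,j\}$, with $z=z_j$.

\begin{prop}\label{prop:cube}
For every $\omega\in\Omega_{\can}$ and every sector, the form $\omega_G$ extends smoothly to
a neighbourhood of the closed cube $[0,1]^{n-1}$.
\end{prop}

\begin{proof}
In the monomial of a spanning tree $T$ in \eqref{Kirchhoff}, the exponent of $z_j$ is
$|\gamma_j\setminus T|$. Build a spanning tree by going through the edges $1,\dots,n$ in
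order, keeping each edge which does not close a cycle. This tree meets every $\gamma_j$ in a
maximal forest, so it minimises all the exponents at once. Its monomial therefore divides
all the others:
\[
 \Psi_G=z_1^{p_1}\cdots z_{n-1}^{p_{n-1}}\,(1+Q),
\]
where $Q$ is a polynomial in the $z_j$ with non-negative coefficients.

The denominator of $\omega_G$ is some power $\Psi_G^r$. Hence the coefficients of
$(1+Q)^r\omega_G$ are Laurent polynomials in the $z_j$. By Proposition~\ref{prop:nopole}
they have no pole along any $z_j=0$, so they are polynomials. Since $1+Q\geq1$ on the closed
cube, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Proposition~\ref{prop:cube}, $I_G(\omega)$ is a sum of $n!$ integrals of smooth forms
over compact cubes.
\end{proof}

\subsection{Stokes' formula}\label{sect:Stokes}
The same cubes give the relations of \cite[Theorem~8.5]{Br21}. Coordinates adapted to
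$\gamma$ identify $\sigma_G$ with $\R_{>0}\times\sigma_\gamma\times\sigma_{G/\gamma}$. We
orient $\sigma_\gamma\times\sigma_{G/\gamma}$ as the boundary $z=0$ of this region. Two
choices of $z$ differ by a positive factor, so they give the same orientation.

\begin{cor}
Let $G$ be connected and let $\omega\in\Omega_{\can}$ have degree $e_G-2$. Then
\[
 \sum_\gamma\ \int_{\sigma_\gamma\times\sigma_{G/\gamma}}
 (\Delta\omega)_{\gamma,G/\gamma}=0,
\]
where $\gamma$ runs over the subgraphs which are core or a single edge.
\end{cor}

\begin{proof}
Apply Stokes' theorem to the closed form $\omega_G$ on each cube, and add the results. The
face $z_j=1$ is the wall $x_j=x_{j+1}$ between two sectors, and its two contributions
cancel. The face $z_j=0$ is the product of a sector of $\gamma_j$ and a sector of
$G/\gamma_j$. For every subgraph $\gamma$, each such product occurs exactly once.
Proposition~\ref{prop:nopole} now gives the formula with the sum taken over all subgraphs.

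Suppose that $\gamma$ has a bridge and at least two edges. The variable of the bridge does
not occur in $\Lambda_\gamma$, so $\omega'_\gamma$ involves only $e_\gamma-2$ independent
ratios. It therefore vanishes in degree $\dim\sigma_\gamma=e_\gamma-1$, and $\gamma$
contributes zero.
\end{proof}

\section{The pole along the graph hypersurface}\label{sect:denominator}

The following is the parity argument of \cite[Section~5.2]{Br21}. We apply it directly to
the inverse matrix, which removes the need for a triangular factorisation.

\begin{proof}[Proof of Theorem~\ref{thm:denominator}]
We may assume that $h_G\geq1$. Let
$X=\left(\begin{smallmatrix}X'&b\\ b^T&c\end{smallmatrix}\right)$ be the generic symmetric
matrix of size $h_G$, where $c$ is a scalar, and put $\delta=\det X$ and $\delta'=\det X'$.
It suffices to show that $\delta^{k+1}\beta^{4k+1}_X$ is polynomial, and then to substitute
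$X=\Lambda_G$. Block inversion gives
\[
 X^{-1}=R+\frac{\delta'}{\delta}\,uu^T,\qquad\text{where}\quad
 R=\begin{pmatrix}X'^{-1}&0\\0&0\end{pmatrix},\quad
 u=\begin{pmatrix}-X'^{-1}b\\1\end{pmatrix}.
\]
The entries of $R$ and $u$ have denominator $\delta'$. Insert this into $\beta^{4k+1}_X$ and
expand. By cyclicity of the trace, a term with $r\geq1$ factors $uu^T$ has the form
\[
 (\delta'/\delta)^r\,\nu_{j_1}\wedge\dots\wedge\nu_{j_r},\qquad\text{where}\quad
 \nu_j=u^T\dd X\,(R\,\dd X)^{j-1}u,\quad j_1+\dots+j_r=4k+1 .
\]
Transposing the $1\times1$ matrix $\nu_j$ reverses $j$ factors of degree one, so
$\nu_j=(-1)^{j(j-1)/2}\nu_j$. Hence $\nu_2=\nu_3=0$. Also $\nu_1\wedge\nu_1=0$. In a
non-zero term, therefore, at most one $j_i$ equals $1$ and the others are at least $4$. This
gives $4k+1\geq4r-3$, that is, $r\leq k+1$.

The denominators in $\delta^{k+1}\beta^{4k+1}_X$ thus divide a power of $\delta'$. By
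Cramer's rule they also divide a power of $\delta$. Since $\delta$ is
irreducible\footnote{This is classical. As $\delta$ has degree one in $X_{ii}$, each
$X_{ii}$ occurs in exactly one irreducible factor. Setting the off-diagonal entries to zero
shows that every factor contains some $X_{ii}$. Keeping only the off-diagonal entry
$X_{ij}=X_{ji}$ produces the irreducible factor $X_{ii}X_{jj}-X_{ij}^2$, so $X_{ii}$ and
$X_{jj}$ occur in the same factor.} and has larger degree than $\delta'$, they are constant.
\end{proof}

\section{Examples}

\subsection{The wheel with three spokes}
Label the wheel $W_3$ as in \cite[Section~3.1]{Br21}, with spokes $4,5,6$, and let $\gamma$
be the triangle $\{1,5,6\}$. The matrix in \eqref{key} is
\[
 M_s=\begin{pmatrix}
 x_1+x_5+x_6&-x_6&-x_5\\
 -sx_6&x_2+x_4+sx_6&-x_4\\
 -sx_5&-x_4&x_3+x_4+sx_5
 \end{pmatrix}.
\]
The diagonal blocks of $M_0$ are the Laplacians of the triangle and of the sunrise graph
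$W_3/\gamma$, whose edges are $2,3,4$.

\subsection{The form of degree one}
The form $\beta^1_{\Lambda_G}=\dd\log\Psi_G$ is not canonical, and it shows where the
condition $k\geq1$ enters. The proof of Lemma~\ref{lem:limit} still applies to it, and gives
the limit $\dd\log\Psi_\gamma+\dd\log\Psi_{G/\gamma}$. However,
Lemma~\ref{lem:traces}$(iii)$ fails for $m=1$. In the chart $x_b=1$, the first summand
contains $h_\gamma\,\dd z/z$, so there is a pole along $z=0$ with residue $h_\gamma$.

\begin{thebibliography}{99}

\bibitem{BEK}
Bloch S., Esnault H., Kreimer D., On motives associated to graph polynomials,
\emph{Comm. Math. Phys.} \textbf{267} (2006), 181--225.

\bibitem{Br17}
Brown F., Feynman amplitudes, coaction principle, and cosmic Galois group,
\emph{Commun. Number Theory Phys.} \textbf{11} (2017), 453--556, arXiv:1512.06409.

\bibitem{Br21}
Brown F., Invariant differential forms on complexes of graphs and Feynman integrals,
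\emph{SIGMA} \textbf{17} (2021), 103, 54~pages, arXiv:2101.04419.

\bibitem{Br24}
Brown F., Generalised graph Laplacians and canonical Feynman integrals with kinematics,
\emph{Comm. Math. Phys.} \textbf{405} (2024), 41, arXiv:2205.10094.

\bibitem{Br25}
Brown F., Bordifications of the moduli spaces of tropical curves and abelian varieties, and
unstable cohomology of $\mathrm{GL}_g(\Z)$ and $\mathrm{SL}_g(\Z)$,
\emph{Invent. Math.} \textbf{241} (2025), 35--152, arXiv:2309.12753.

\bibitem{BHP}
Brown F., Hu S., Panzer E., Unstable cohomology of $\mathrm{GL}_{2n}(\Z)$ and the odd
commutative graph complex, arXiv:2406.12734.

\bibitem{BPP}
Brown F., Panzer E., Portner J.-L., The motivic Lie algebra embeds into the cohomology of
the general linear group, arXiv:2607.29671.

\bibitem{Hepp}
Hepp K., Proof of the Bogoliubov--Parasiuk theorem on renormalization,
\emph{Comm. Math. Phys.} \textbf{2} (1966), 301--326.

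\bibitem{Kruskal}
Kruskal J.B., On the shortest spanning subtree of a graph and the traveling salesman
problem, \emph{Proc. Amer. Math. Soc.} \textbf{7} (1956), 48--50.

\bibitem{Panzer}
Panzer E., Hepp's bound for Feynman graphs and matroids, arXiv:1908.09820.

\bibitem{Portner}
Portner J.-L., Graph integrals, Feynman periods, and single-valued multiple zeta values,
arXiv:2607.25595.

\bibitem{Rojas}
Rojas J.D., On explicit formulas for Grassmannian polylogarithms and Gelfand--MacPherson
forms, arXiv:2610.35754.

\end{thebibliography}

\end{document}
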